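\documentclass[12pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oR}{\mathbb{R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\GG}{{\cal G}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\cS}{{\cal S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\sgn}{\text{\rm sgn}}
\newcommand{\ad}{\text{\rm ad}}
\newcommand{\T}{^{\sf T}}
\newcommand{\hphi}{\widehat\varphi}
\newcommand{\rf}[1]{{\rm (\ref{#1})}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\bx}{\hspace*{\fill}$\blacksquare$\par\medskip}
\begin{document}

\begin{center}
{\large\bf LINEAR EQUATIONS FOR LIE ALGEBRA\\ WEIGHT SYSTEMS ON 3-GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
Schrijver characterized the weight systems on 3-graphs that come from metric Lie algebras by infinitely many polynomial equations, which link graphs of all sizes. We give a characterization by linear equations, for one size at a time. For $v\geq150n^3$, a weight system on the 3-graphs with $v$ vertices is a linear combination of weight systems of simple Lie algebras of dimension at most $n$ if and only if it vanishes whenever one antisymmetrizes $n+1$ edges whose deletion leaves the graph connected. The coefficients are unique, and a lower bound on $v$ that is at least linear in $n$ is necessary.

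It follows that Schrijver's theorem remains true, uniqueness included, for functions given only on the 3-graphs with at most $150n^4$ vertices. The main tools are a sum-of-squares identity for differential operators on $\Lambda^3\oC^n$ and a trace argument from the theory of polynomial identities.}

\section{Introduction}

By a {\em $3$-graph} we mean a connected cubic graph, possibly with loops and parallel edges, together with a cyclic order of the three half-edges at each vertex. The circle $\bigcirc$ without vertices is included. For even $v$, let $\GG_v$ be the set of 3-graphs with $v$ vertices, and let $\GG$ be the union of the $\GG_v$. A complex-valued function $f$ on $\GG$, or on a union of some of the $\GG_v$, is a {\em weight system} if it changes sign when one cyclic order is reversed (AS) and satisfies
\begin{equation}
f(ij|rs)-f(ir|js)+f(is|jr)=0\qquad\text{(IHX)}.
\end{equation}
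Here $(ij|rs)$ is a 3-graph with an edge $a$ whose ends have cyclic orders $(a,i,j)$ and $(a,r,s)$, and the three graphs agree elsewhere. We refer to [2] and [3] for the role of weight systems in the theory of Vassiliev invariants.

All Lie algebras below are complex and finite-dimensional. A {\em metric} on a Lie algebra $\g$ is a nondegenerate invariant symmetric bilinear form. If $c_{ijk}=\langle[b_i,b_j],b_k\rangle$ for an orthonormal basis $b_1,\ldots,b_n$, then
\begin{equation}\label{phi}
\varphi_\g(G):=\sum_{\psi:E(G)\to[n]}\ \prod_{u\in V(G)}c_{\psi(e_1)\psi(e_2)\psi(e_3)}
\end{equation}
is a weight system, where $[n]=\{1,\ldots,n\}$ and $(e_1,e_2,e_3)$ is the cyclic order at $u$. It is additive under orthogonal direct sums, and dividing the metric by $\lambda$ multiplies it by $\lambda^{v/2}$ on $\GG_v$. So for $v>0$ the Lie algebra weight systems on $\GG_v$ form a linear space. Vogel [11] showed that this space need not contain all weight systems. It is therefore natural to look for further linear equations.

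A {\em diagram with $k$ legs} is defined like a 3-graph, except that it may be disconnected and has in addition $k$ univalent vertices, the {\em legs}, numbered $1,\ldots,k$. Its {\em degree} is its number of trivalent vertices. For a diagram $H$ with $k+2m$ legs put
\begin{equation}
\Delta_mH:=\sum_{\pi\in S_m}\sgn(\pi)H_\pi,
\end{equation}
where $H_\pi$ is obtained by fusing the edges at legs $k+i$ and $k+m+\pi(i)$, for each $i\in[m]$. The {\em $\Delta_m$-equation} requires that $f(\Delta_mH)=0$ for all $H$ with $2m$ legs, where $f$ is extended multiplicatively to disjoint unions. Schrijver [10] proved:
\begin{equation}\label{sch}
\parbox[t]{0.85\textwidth}{a weight system $f$ on $\GG$ with $f(\bigcirc)=n\in\{0,1,2,\ldots\}$ equals $\varphi_\g$ for some reductive metric Lie algebra $\g$ if and only if it satisfies the $\Delta_{n+1}$-equation; and then $\g$ is unique.}
\end{equation}
As he points out, this condition is not linear, and it relates 3-graphs of different sizes. In particular it does not apply to a weight system given on a single $\GG_v$.

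If $H$ is connected, however, then all $H_\pi$ are 3-graphs of the same size. We say that $f$ satisfies the {\em connected $\Delta_m$-equation} if $f(\Delta_mH)=0$ for each connected $H$ with $2m$ legs. Like AS and IHX, this is a linear condition on each $\GG_v$ separately. We show that it suffices.

\begin{theorem}\label{main}
Let $n\geq1$, let $v\geq150n^3$ be even, and let $f:\GG_v\to\oC$ be a weight system. Then $f$ is the restriction of $\varphi_\g$ for some semisimple metric Lie algebra $\g$ whose simple ideals have dimension at most $n$ if and only if $f$ satisfies the connected $\Delta_{n+1}$-equation. In that case there are unique $a_\s\in\oC$ with
\begin{equation}\label{comb}
f=\sum_{\s\in\cS_n}a_\s\varphi_\s,
\end{equation}
where $\cS_n$ is the set of simple Lie algebras of dimension at most $n$, up to isomorphism, with their Killing forms as metrics.
\end{theorem}

Necessity is clear, since $\Lambda^{n+1}\s=0$ for $\s\in\cS_n$ and the equation is linear. Sufficiency says that, in large degree, AS, IHX and the connected $\Delta_{n+1}$-relations span all linear combinations of 3-graphs that are detected by no member of $\cS_n$. We prove this for connected diagrams with any number of legs (Proposition \ref{kernel}).

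Theorem \ref{main} also turns \rf{sch} into a statement about finitely many values and finitely many equations.

\begin{theorem}\label{finite}
Let $n\geq1$, let $v\geq150n^4$ be even, and let $f$ be a weight system on the $3$-graphs with at most $v$ vertices, with $f(\bigcirc)=n$. Then $f$ is the restriction of $\varphi_\g$ for some reductive metric Lie algebra $\g$ if and only if $f(\Delta_{n+1}H)=0$ for each diagram $H$ with $2n+2$ legs and of degree at most $v$. Such a $\g$ is unique.
\end{theorem}

Two consequences of Theorem \ref{main} involve no threshold. First, a weight system on $\GG$ satisfies the connected $\Delta_m$-equation for some $m$ if and only if, on all but finitely many $\GG_v$, it lies in the span of the $\varphi_\s$ for a fixed finite set of simple Lie algebras $\s$. For the `if' part, note that a connected diagram with $2m$ legs has degree at least $2m-2$. Second, suppose that $f:\GG\to\oC$ is a weight system that does not change when the bubble representing the Killing form is inserted in an edge. Then $f$ satisfies the connected $\Delta_{n+1}$-equation if and only if \rf{comb} holds on all of $\GG$, with constant coefficients.

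In general a threshold is needed: for large $n$, Theorem \ref{main} fails at $v=2n-2$. We have not determined the optimal order of the threshold, which thus lies between $n$ and $n^3$. For the uniqueness in \rf{sch} we do find the exact bound for large $n$, namely $2\lfloor n/3\rfloor$ vertices. Both facts are proved in Section \ref{lower}.

After [10], Regts, Schrijver, and Sevenster [9] characterized the weight systems with real structure constants by a form of reflection positivity. Whistler [12] showed that exponentially bounded edge-connection rank characterizes the partition functions of tensors on super vector spaces. Like \rf{sch}, these criteria are nonlinear and involve graphs of all sizes. On the linear side, explicit combinations of diagrams not detected by given Lie algebras were constructed by Vogel [11] and by Khudoteplov, Lanina, and Sleptsov [7].

As in [10], we pass between diagrams and tensors by the fundamental theorems of invariant theory. Section \ref{cov} gives degree bounds for covariants of the Jacobi equations. It rests on an operator inequality that can be read as a quantitative form of Cartan's criterion, and that is motivated by the moment map method of Kempf and Ness [6] (applied to Lie algebras by Lauret [8]). Section \ref{conn} transfers these bounds to connected diagrams. There we adapt an idea of Razmyslov and Zubrilin: modulo a Capelli identity, doubly alternating polynomials absorb traces (see [5]). The proofs of the two theorems are completed in Sections \ref{end} and \ref{fin}.

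\section{Proof of Theorem \ref{main}: covariants of large degree}\label{cov}

Fix $m\geq1$, let $V:=\oC^m$ with its standard bilinear form, and let $R=\bigoplus_vR_v$ be the algebra of polynomials on $\Lambda^3V$. Its variables $x_{ijk}$ are alternating in their indices. Define
\begin{equation}
\begin{aligned}
J_{ijrs}&:=\sum_a(x_{aij}x_{ars}-x_{air}x_{ajs}+x_{ais}x_{ajr}),\\
\kappa_{ab}&:=\sum_{i,j}x_{aij}x_{bji},\qquad \tau:=\sum_a\kappa_{aa}.
\end{aligned}
\end{equation}
The common zeros of the $J_{ijrs}$ are the metric Lie algebra structures on $V$, and $\kappa$ is the Killing form. Let $(q_\alpha)$, for $\alpha\in[m]^2\cup[m]^4$, be the list of all $\kappa_{ab}$ and all $\sqrt{2/3}\,J_{ijrs}$.

Give $R$ the Hermitian inner product with $\|1\|=1$ in which multiplication by $x_{ijk}$ is adjoint to $\partial_{ijk}:=\partial/\partial x_{ijk}$, for $i<j<k$. It is $O(m,\oR)$-invariant. We take $\partial_{ijk}$ alternating in its indices too, and write ${}^*$ for adjoints. Put
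\begin{equation}
L:=\sum_\alpha q_\alpha q_\alpha^*,\quad
e_{ab}:=\sum_{i,j}x_{aij}\partial_{bij},\quad
\Omega:=\tfrac14\sum_{a,b}(e_{ab}e_{ba}-e_{ab}^2).
\end{equation}
The operators $\frac12e_{ab}$ give the standard action of $\mathfrak{gl}(m)$, so $\Omega$ is the Casimir operator of $\mathfrak{so}(m)$. In this normalization, the largest eigenvalue of the Casimir operator on $V^{\otimes l}$ is $l(l+m-2)$ when $m\geq3$.

\begin{proposition}\label{ineq}
If $m\geq3$, then $L\geq36v^2/m-6m^2v-8\Omega$ on $R_v$.
\end{proposition}

\pf
Consider the following operators, with summation over all indices:
\begin{equation}
\begin{aligned}
Q_1&:=\textstyle\sum x_{aij}x_{brs}\partial_{bij}\partial_{ars},&
Q_2&:=\textstyle\sum x_{aij}x_{ars}\partial_{bij}\partial_{brs},\\
Q_3&:=\textstyle\sum x_{aij}x_{bij}\partial_{ars}\partial_{brs},&
Q_4&:=\textstyle\sum x_{aij}x_{ars}\partial_{bir}\partial_{bjs}.
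\end{aligned}
\end{equation}
As $J$ is alternating, $\sum J_{ijrs}J_{ijrs}^*=3\sum x_{aij}x_{ars}J_{ijrs}^*=3(Q_2-2Q_4)$. So $L=Q_3+2Q_2-4Q_4$. Next define the self-adjoint operators
\begin{equation}
y_{ijrs}:=z_{ijrs}+z_{ijrs}^*,\quad
z_{ijrs}:=\sum_a(x_{aij}\partial_{ars}-x_{air}\partial_{ajs}+x_{ais}\partial_{ajr}).
\end{equation}
Then $y$ is alternating in its four indices. On $R_v$ we have
\begin{equation}\label{three}
\begin{aligned}
\textstyle\sum e_{ab}e_{ba}&=Q_1+12(m-2)v,\\
\textstyle\sum e_{ab}^2&=Q_2+12v,\\
\textstyle\frac16\sum y_{ijrs}^2&=Q_1+Q_3-4Q_4+6(m-3)(m-4)v.
\end{aligned}
\end{equation}
To see this, move all derivatives to the right. The second order parts are as stated. In the last line one uses $\frac16\sum y_{ijrs}^2=\sum x_{aij}\partial_{ars}y_{ijrs}$; two of the six terms of $y$ give $Q_3$ and $Q_1$, and each of the other four gives $-Q_4$. What remains in each line is a derivation, determined by the action of the left-hand side on $R_1$. In the first two lines this action is the scalar $4\cdot3(m-2)$ and $4\cdot3$, respectively. For distinct $i,j,r,s$, the operator $y_{ijrs}^2$ fixes the variables having exactly two indices in $\{i,j,r,s\}$ and kills the others. So the third scalar is $\frac{24}6\cdot3\binom{m-3}2$. This proves \rf{three}.

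Combining the three lines gives
\begin{equation}
L=\tfrac16\sum y_{ijrs}^2+\sum e_{ab}e_{ba}-8\Omega-6(m-4)(m-5)v.
\end{equation}
Since $e_{ba}=e_{ab}^*$ and $\sum_ae_{aa}=6v$, we have $\sum e_{ab}e_{ba}\geq\sum_ae_{aa}^2\geq36v^2/m$.
\bx

Let $\JJ$ be the ideal of $R$ generated by all $J_{ijrs}$ and all $m\kappa_{ab}-\delta_{ab}\tau$. For $l\geq0$ define
\begin{equation}
M_l:=\big((R/\JJ)\otimes V^{\otimes l}\big)^{O(m)},\qquad \rho(l):=2m^3+l\sqrt m.
\end{equation}
Until the end of Section \ref{end}, semisimple Lie algebras carry their Killing forms. The structure tensors of those of dimension $m$ are zeros of $\JJ$, so elements of $M_l$ can be evaluated at them.

\begin{proposition}\label{reg}
Let $w\in M_l$ be homogeneous of degree $v\geq\rho(l)$. Then $w\in\tau M_l$. If $w$ vanishes at each semisimple Lie algebra of dimension $m$, then $w=0$.
\end{proposition}

\pf
If $m\leq2$, then $R_v=0$. So let $m\geq3$. From $v\geq\rho(l)$ we get $30m^2v\leq15v^2/m$ and $(l+4)(l+m+2)\leq v^2/m$. Hence, by Proposition \ref{ineq},
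\begin{equation}\label{pos}
\langle Lg,g\rangle>24m^2v\|g\|^2\quad\text{if }0\neq g\in(R_v\otimes V^{\otimes l'})^{O(m)}\text{ and }l'\leq l+4,
\end{equation}
where $L$ acts on the first factor.

An invariant in $R_v\otimes V^{\otimes l}$ that is orthogonal to all multiples of the $q_\alpha$ is killed by $L$, and so is $0$. Thus each invariant can be written as $\sum q_\alpha g_\alpha$. By averaging we can take the family $(g_\alpha)$ invariant, as an element of $R\otimes V^{\otimes l}\otimes(V^{\otimes2}\oplus V^{\otimes4})$. Modulo $\JJ$ this sum equals $\frac\tau m\sum_ag_{aa}$. So $w\in\tau M_l$.

\medskip\noindent{\em Claim. Let $g=(g_\alpha)$ be an invariant family in $R_v\otimes V^{\otimes l}$ with $\sum q_\alpha g_\alpha=0$. Then $g_\alpha=\sum_\beta q_\beta h_{\alpha\beta}$ for some $h$ with $h_{\alpha\beta}=-h_{\beta\alpha}$.}

\medskip\noindent{\em Proof.}
The families of the latter form make up an $O(m)$-stable space of solutions of $\sum q_\alpha g_\alpha=0$. So we may assume that $g$ is orthogonal to this space, and must show $g=0$. Orthogonality means $q_\beta^*g_\alpha=q_\alpha^*g_\beta$ for all $\alpha,\beta$. Let $q_{\alpha,u}$ be the derivative of $q_\alpha$ with respect to the $u$th of the $\binom m3$ variables. By the Leibniz rule,
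\[
q_\beta^*q_\alpha=q_\alpha q_\beta^*+\sum_uq_{\alpha,u}q_{\beta,u}^*+\langle q_\alpha,q_\beta\rangle .
\]
Therefore $0=\|\sum q_\alpha g_\alpha\|^2$ is equal to
\begin{equation}\label{boch}
\sum_{\alpha,\beta}\langle q_\beta^*g_\alpha,q_\alpha^*g_\beta\rangle
+\sum_{\alpha,\beta,u}\langle q_{\beta,u}^*g_\alpha,q_{\alpha,u}^*g_\beta\rangle
+\Big\|\sum_\alpha q_\alpha\otimes g_\alpha\Big\|^2.
\end{equation}
The first sum is $\langle Lg,g\rangle$. By Cauchy--Schwarz, the second is at least $-\sum\|q_{\beta,u}^*g_\alpha\|^2$. Now $\sum_{\beta,u}q_{\beta,u}q_{\beta,u}^*$ is an invariant derivation, and $R_1$ is an irreducible $O(m)$-module. So this derivation acts on $R_v$ as a scalar $\sigma v$, and its trace on $R_1$ is $\binom m3\sigma=2\sum\|q_\beta\|^2$. For distinct indices,
\[
\|J_{ijrs}\|^2=3(m-4),\quad\|\kappa_{aa}\|^2=8\tbinom{m-1}2,\quad\|\kappa_{ab}\|^2=4\tbinom{m-2}2 .
\]
This gives $\sigma=24(m^2-6m+11)\leq24m^2$. So \rf{pos} and \rf{boch} force $g=0$.
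\hspace*{\fill}$\Box$

\medskip
We derive that $\tau w=0$ implies $w=0$. Lift $w$ to an invariant in $R_v\otimes V^{\otimes l}$, and write $\tau w=\sum(m\kappa_{ab}-\delta_{ab}\tau)g'_{ab}+\sum J_{ijrs}g'_{ijrs}$ with $g'$ invariant. This is a relation $\sum q_\alpha g_\alpha=0$ in which $g_{ab}=\delta_{ab}(w+\sum_ig'_{ii})-mg'_{ab}$. By the Claim, modulo $\JJ$,
\[
mw=\sum_ag_{aa}\equiv\frac\tau m\sum_{a,b}h_{aa,bb}=0 .
\]
This applies in each degree $\geq\rho(l)$. So for the second statement it suffices to show that a power of $\tau$ kills $w$.

Let $Z$ be the scheme defined by $\JJ$, and let $c$ be a point of $Z$ with $\tau(c)\neq0$. After scaling, $\kappa(c)$ is the identity, so $c$ is a semisimple Lie algebra with its Killing form. A tangent vector of $Z$ at $c$ is a 2-cocycle with values in the adjoint module. By Whitehead's lemma it is the variation of the bracket $c$ under some $X\in\mathfrak{gl}(m)$. The corresponding variation $-(X+X\T)$ of $\kappa$ must be a scalar matrix. Hence each tangent vector is tangent to the orbit of $c$ under $O(m)\times\oC^*$, which is contained in $Z$. So $Z$ is smooth, and thus reduced, where $\tau\neq0$. As $w$ vanishes at all these points, a power of $\tau$ kills it.
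\bx

\section{Proof of Theorem \ref{main}: connected diagrams}\label{conn}

From now on, linear combinations of diagrams are taken modulo AS and IHX. Let $\cA_k$ be the span of the connected diagrams with $k$ legs, and put $\Gamma:=\cA_0$. The two relations imply the {\em Kirchhoff law}: if one end of an additional edge is attached in turn to each edge leaving a subdiagram, with the same orientation each time, then the results add up to $0$. The following consequences are well known (cf.\ [2], [3], [11]):
\begin{equation}\label{facts}
\parbox[t]{0.85\textwidth}{(i) the 2-legged diagram obtained by cutting an edge of a 3-graph $G$ depends neither on the edge nor on the order of the legs;\\
(ii) inserting it in an edge of a connected diagram $X$ gives an element $GX$ that does not depend on that edge;\\
(iii) each diagram with one leg is $0$.}
\end{equation}
Indeed, let $w_1,w_2,w_3$ be the cuts of $G$ at the three edges at a vertex $u$, with first leg at $u$. The Kirchhoff law for $G-u$ gives $w_i=w_j\T$ for $i\neq j$, whence (i). The same law moves a 2-legged diagram past a vertex, whence (ii). Finally (iii) follows by induction from (i) and AS at the vertex next to the leg.

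So $\Gamma\cong\cA_2$ is a commutative algebra with unit $\bigcirc$, and each $\cA_k$ is a $\Gamma$-module. Let $\theta\in\Gamma$ be the theta graph, oriented so that its cut, the {\em bubble}, represents $\kappa$.

Let $I_m\subseteq\cA_k$ be the span of all $\Delta_mH$ with $H$ connected; $k$ will be clear from the context. This is a graded $\Gamma$-submodule. It is also stable under gluing: if a connected subdiagram of a connected diagram is replaced by an element of $I_m$, the result is in $I_m$. The determinant $\Delta_{m+1}$ can be expanded along any of its legs, which shows $I_{m+1}\subseteq I_m$. A connected diagram of degree larger than $k$ contains a circuit, and so belongs to $I_1$.

We study one quotient $I_m/I_{m+1}$ at a time. Fix $m\geq1$ and $k\geq0$, put
\begin{equation}
h:=k+2m,
\end{equation}
and let $\equiv$ denote congruence modulo $I_{m+1}$.

A diagram $D$ with $l$ legs defines an element $p(D)\in M_l$, by using \rf{phi} with $x$ in place of $c$ and leaving the indices at the legs free. Its value at a semisimple $\g$ is denoted by $\hphi_\g(D)\in\g^{\otimes l}$, and we use this notation for $\g$ of any dimension.

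By the first and second fundamental theorems, the $O(m)$-invariants in a tensor power of $V$ are spanned by the perfect matchings of the factors, and the relations between them are spanned by those consisting of $\Delta_{m+1}$ on $2m+2$ of the factors and a fixed matching on the others (see [4], and the proof of Proposition 1 in [10]). Apply this to $V^{\otimes(3v+l)}$, pass to the quotient $R_v\otimes V^{\otimes l}$, and divide by $\JJ$. Since taking invariants is exact, $p$ is surjective, and its kernel is spanned, apart from AS and IHX, by the elements
\begin{equation}\label{rels}
\bigcirc\sqcup D-mD,\qquad \theta\sqcup D-mD',\qquad\Delta_{m+1}H.
\end{equation}
Here $D'$ is $D$ with a bubble inserted in some edge, and $H$ is arbitrary.

We have only connected $H$ at our disposal. The next proposition shows that one connected copy of $\Delta_m$ elsewhere in the diagram makes up for this. If a diagram $X$ has a distinguished component $X_0$ containing all legs, and further components $G_1,\ldots,G_t$, put
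\begin{equation}
[X]:=m^tG_1\cdots G_tX_0 .
\end{equation}
For a connected diagram $U$ with $h+l$ legs and a diagram $D$ with $l$ legs, let $U\cdot D$ arise by gluing $D$ to the last $l$ legs of $U$. The component containing $U$ is the distinguished one.

\begin{proposition}\label{absorb}
Modulo $I_{m+1}$, the element $\Delta_m[U\cdot D]$ of $I_m$ depends only on $U$ and $p(D)$.
\end{proposition}

\pf
The linear map $D\mapsto[U\cdot D]$ respects AS and IHX and kills the first two elements in \rf{rels}. For the third we need:

\medskip\noindent{\em Claim. Let $j\geq1$, and let $X$ be a diagram with $k+2(m+j)$ legs. Suppose that a distinguished component of $X$ contains the first $k$ legs and all but at most $2j$ of the others. Then $[\Delta_{m+j}X]\in I_{m+1}$.}

\medskip\noindent{\em Proof.}
Components without legs only contribute factors from $\Gamma$, so assume there are none. Call a leg {\em stray} if it is outside the distinguished component. If no leg is stray, the element is in $I_{m+j}\subseteq I_{m+1}$. Otherwise, by \rf{facts}(iii), we may assume that each other component has at least two legs.

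If $j=1$, there is one other component, and it has two legs. Up to a factor from $\Gamma$ it is a single edge. If its ends lie on the same side of $\Delta_{m+1}$, the result is $0$ by antisymmetry. If they lie on opposite sides, the result has the form $[\bigcirc\sqcup Y-mY]=0$.

If $j\geq2$, expand $\Delta_{m+j}$ along a stray leg. In each term this leg is joined either to another stray leg or to the distinguished component. In both cases the number of stray legs drops by at least two, and induction applies.
\hspace*{\fill}$\Box$

\medskip
Now let $D=\Delta_{m+1}H$. Take a matrix $W$ of indeterminates, of order $2m+1$, with diagonal blocks $A$ and $B$ of orders $m$ and $m+1$. Let its rows and columns stand for the legs on the two sides of $\Delta_m$ and $\Delta_{m+1}$, and let an entry stand for an edge joining the two legs. The two antisymmetrizers together are then $\det A\det B$.

Replacing the block $B$ by zero makes $W$ singular, as $2(m+1)>2m+1$. Write this matrix as $W-(0\oplus B)$ and expand its determinant. It follows that $\det A\det B$ is a signed sum of products of a minor of $W$ of order $m+j$ containing $A$ and the complementary minor in $B$, where $1\leq j\leq m+1$. Write out the second factor in each product. Then $\Delta_m[U\cdot D]$ becomes a sum of terms $\pm[\Delta_{m+j}X]$ in which at least $2m$ legs of $\Delta_{m+j}$ lie on $U$. The Claim applies to each of them.
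\bx

Since $p(\theta\sqcup D)=\tau p(D)$, Propositions \ref{reg} and \ref{absorb} give, for any homogeneous linear combination $D$ of diagrams with $l$ legs:
\begin{equation}\label{div}
\text{if $\deg D\geq\rho(l)$, then $\Delta_m[U\cdot D]\in\theta I_m+I_{m+1}$;}
\end{equation}
\begin{equation}\label{van}
\parbox[t]{0.85\textwidth}{if $\hphi_\g(D)=0$ for each semisimple $\g$ of dimension $m$, and $2a\geq\rho(l)$, then $\theta^a\Delta_m[U\cdot D]\equiv0$.}
\end{equation}
To use this we need $U$ to be small.

\begin{proposition}\label{short}
Modulo $I_{m+1}$, the space $\cA_h$ is spanned by connected diagrams $T\cdot D$, where $T$ is a tree with $h+l$ legs and $l\leq4mh$.
\end{proposition}

\pf
Let $H$ be a connected diagram with $h$ legs, and let $T_0$ be a subtree of $H$ whose leaves are the legs. Let $l$ be the number of vertices of valency two in $T_0$. Then $T_0$ has $2h-3+l$ edges, which form $2h-3$ paths between its other $2h-2$ vertices. Call these paths {\em branches}. If $l\leq4mh$, we obtain $T$ by adding the third half-edge at each of the $l$ vertices. So let $l>4mh$. By induction it suffices to express $H$, modulo $I_{m+1}$, in connected diagrams having such a subtree with smaller $l$.

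Delete the edges of $T_0$ from $H$. This isolates $2h-2$ vertices. Each other component contains at least two of the $l$ vertices, since otherwise $H=0$ by \rf{facts}(iii). So at most $2h-3+l/2$ edges of $T_0$ suffice to restore connectivity. At least $l/2>2mh$ edges are left over. Hence some branch contains $m+1$ edges whose deletion leaves $H$ connected.

Direct this branch and cut these edges. Apply $\Delta_{m+1}$, with the tails on one side and the heads on the other. This gives an element of $I_{m+1}$, whose term for the identity permutation is $H$. Between the cuts lie $m$ segments of the branch. In each term, the two ends of the branch are joined by a path through some of these segments. If a segment is missed, the term has smaller $l$.

No segment is missed precisely when the product of $\pi$ with the cyclic shift of $[m+1]$ is an $(m+1)$-cycle. There are $m!$ such $\pi$, all even. Their terms differ from $H$ only in the order of the vertices along the branch. By IHX, exchanging two consecutive vertices changes a diagram by one with smaller $l$. So $m!H$ is congruent to a combination of diagrams with smaller $l$.
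\bx

Define
\begin{equation}
\gamma(m,k):=2m^3+9m^{3/2}(k+2m).
\end{equation}

\begin{proposition}\label{gen}
Let $X\in\cA_k$ be homogeneous of degree at least $\gamma(m,k)$. Then $X\in\theta\cA_k+I_{m+1}$. If $X\in I_m$, then $X\in\theta I_m+I_{m+1}$.
\end{proposition}

\pf
For the second statement we may assume $X=\Delta_m(T\cdot D)$, with $T$ and $D$ as in Proposition \ref{short}. The degree of $T$ is $h+l-2\leq5mh$. So $\deg D\geq2m^3+4m^{3/2}h\geq\rho(l)$, and \rf{div} applies. For the first statement, note that $X\in I_1$, and apply the second with $1,2,\ldots,m$ in turn.
\bx

\section{Proof of Theorem \ref{main}: existence and uniqueness}\label{end}

We keep $m$, $k$ and $h$ as above. If $\g$ has simple ideals $\s_1,\ldots,\s_t$ and $X$ is a connected diagram with $l\geq1$ legs, then
\begin{equation}\label{mono}
\hphi_\g(\theta X)=\hphi_\g(X)=\sum_i\hphi_{\s_i}(X)\in\bigoplus_i\s_i^{\otimes l}.
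\end{equation}
We read a diagram with $2l$ legs as an operator on $l$ strands, and write $\circ$ for composition.

We cannot yet apply \rf{van} to a linear combination of diagrams, as its terms have different trees $T$. We shall replace all these trees by one fixed element. It is built from the following connected substitute for the identity operator.

\begin{proposition}\label{E}
There is a homogeneous $E\in\cA_{2h}$, of degree $2e\leq\gamma(m,2h)$, such that $\hphi_\s(E)$ is the identity on $\s^{\otimes h}$ for each $\s\in\cS_m$.
\end{proposition}

\pf
First consider two strands. Take the ladder with $j\geq1$ rungs, with the ends of one rail as inputs and the ends of the other rail as outputs. Using a compact real form, choose an orthonormal basis $(b_i)$ of $\s$ in which the matrices $\sqrt{-1}\,\ad\,b_i$ are real. Up to a sign independent of $\s$, the ladder acts on $\s\otimes\s=\text{End}(\s)$ as $\sum_w\langle w,\cdot\rangle w$, where $w$ runs over all products of $j$ of these matrices. By Burnside's theorem such products span $\text{End}(\s)$. So some signed sum of ladders is positive definite for all $\s$ in the finite set $\cS_m$. A suitable polynomial in this sum, without constant term, acts as the identity for all these $\s$. It is a combination of connected diagrams.

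Compose copies of this element on strands $i$ and $i+1$, for $i=1,\ldots,h-1$. Make the result homogeneous with powers of $\theta$, and lower its degree by Proposition \ref{gen}. Neither step changes its values on $\cS_m$.
\bx

By \rf{mono}, if $\g$ is semisimple of dimension $m$, then $\hphi_\g(E)$ is the projection of $\g^{\otimes h}$ onto $\bigoplus_i\s_i^{\otimes h}$. In particular:
\begin{equation}\label{comm}
\text{$\hphi_\g(E)$ commutes with $\ad\,x$ acting on any one factor, for all $x\in\g$.}
\end{equation}
Take $h$ parallel strands with one bubble each, and insert the $h$ strands of $E$ in one of the two parallel edges of each bubble. Call the result $F\in\cA_{2h}$. Put
\begin{equation}
a:=\lceil m^3+10m^{3/2}h\rceil,\qquad b:=7mh,\qquad N:=a+b+e+h .
\end{equation}
So $2a\geq\rho(20mh)$.

\begin{proposition}\label{unit}
$\theta^N\Delta_mH\equiv\theta^{a+b}\Delta_m(F\circ H)$ for each $H\in\cA_h$.
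\end{proposition}

\pf
We may assume that $H$ is one of the diagrams in Proposition \ref{short}. Put a bubble on each leg of $H$, and extend the tree through one edge of each bubble. This gives a tree $T$ with $h$ {\em main} legs and $l\leq6mh$ other legs, and a diagram $D$, such that
\begin{equation}\label{TD}
\theta^hH=T\cdot D\quad\text{and}\quad F\circ H=(E\circ T)\cdot D.
\end{equation}
Here $E$ acts on $h$ legs of $T$, none of which is main.

Let $t_{ij}$ be the operator on $h+l$ strands given by one chord between strands $i$ and $j$, oriented so as to represent $\sum_s\ad\,b_s\otimes\ad\,b_s$. Choose a leg $o$ of $T$ as root. For a trivalent vertex $u$ of $T$, let $A_u$ and $B_u$ be the sets of legs in the two components of $T-u$ not containing $o$. Then
\begin{equation}
-\sum_{i\neq o}t_{io}\circ T=\theta T\qquad\text{and}\qquad-2\sum_{i\in A_u,\,j\in B_u}t_{ij}\circ T=\theta T .
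\end{equation}
The first identity is the Kirchhoff law. By the same law, the second sum is one chord joining two edges at $u$. So it suffices to check the second identity for the tree with three legs, where it follows from the first identity for the three choices of $o$.

Let $C$ be the product of these $r:=h+l-1$ operators, in any order. Then $C\circ T=\theta^rT$. Each term of $C$ has a chord from $A_u$ to $B_u$ for every $u$, and a chord ending at $o$. So each term of $C$ is connected. We claim that
\begin{equation}\label{swap}
\begin{aligned}
\theta^{a+e}\Delta_m((C\circ T)\cdot D)&\equiv\theta^a\Delta_m((C\circ E\circ T)\cdot D)\\
&\equiv\theta^a\Delta_m((E\circ C\circ T)\cdot D).
\end{aligned}
\end{equation}
Both congruences hold for each term $C_0$ of $C$ separately, by \rf{van}.

For the first, take $U:=C_0$. Besides the $h$ outgoing main legs it has $h+2l\leq13mh$ legs. The difference of the parts outside $U$ is $(\theta^eT-E\circ T)\sqcup D$. By \rf{mono}, this vanishes at each semisimple $\g$ of dimension $m$.

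For the second, let $U$ consist of $T$ and the $h$ main strands of $C_0$, including the vertices on these strands. This is connected, it is the same on both sides, and besides the main legs it has at most $l+2r\leq20mh$ legs. The parts outside $U$ differ only in whether $E$ comes before or after the chord ends on its strands. By \rf{comm} they have the same value at each such $\g$.

By \rf{TD} and \rf{swap}, $\theta^{a+e+r+h}\Delta_mH\equiv\theta^{a+r}\Delta_m(F\circ H)$. Now multiply by $\theta^{b-r}$.
\bx

\begin{proposition}\label{kernel}
Let $X\in\cA_k$ be homogeneous of degree $v\geq6n^3+72n^{3/2}(k+2n)$. Then $\hphi_\s(X)=0$ for all $\s\in\cS_n$ if and only if $X\in I_{n+1}$.
\end{proposition}

\pf
Elements of $I_{n+1}$ vanish on $\cS_n$. Conversely, let $X$ vanish on $\cS_n$. We know $X\in I_1$. Suppose $X\in I_m$ with $m\leq n$; we show $X\in I_{m+1}$.

Since $2e\leq2m^3+27m^{3/2}h$, we have $2(N-1)\leq4m^3+63m^{3/2}h$. So $v\geq\gamma(m,k)+2(N-1)$, and Proposition \ref{gen} can be applied $N$ times. This gives $X\equiv\theta^N\Delta_mH$ for some homogeneous $H\in\cA_h$. We may assume that $H$ is alternating in each of the two sets of $m$ legs to which $\Delta_m$ is attached.

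Then $\hphi_\s(H)=0$ if $\dim\s<m$. If $\s$ is simple of dimension $m$, then $\hphi_\s(H)$ lies in $\s^{\otimes k}\otimes\Lambda^m\s\otimes\Lambda^m\s$. Contraction with $\Delta_m$ is injective on this space, and it maps $\hphi_\s(H)$ to $\hphi_\s(X)=0$. So $H$ vanishes on $\cS_m$. By \rf{mono}, it vanishes at each semisimple $\g$ of dimension $m$.

Now \rf{van}, with $D:=H$ and with $U$ running over the terms of $F$, gives $\theta^a\Delta_m(F\circ H)\equiv0$. By Proposition \ref{unit}, $X\equiv0$.
\bx

For $k=0$ the bound in Proposition \ref{kernel} is $6n^3+144n^{5/2}\leq150n^3$. So if $f$ is as in Theorem \ref{main} and vanishes on $I_{n+1}$, then it vanishes on the common kernel of the $\varphi_\s$ with $\s\in\cS_n$. This gives \rf{comb}. For $\g$ take the direct sum of those $\s$ with $a_\s\neq0$, with the Killing form of $\s$ divided by a $(v/2)$th root of $a_\s$.

It remains to show that the $a_\s$ are unique. By Schur's lemma, $\chi_\s:=\varphi_\s/\dim\s$ is an algebra homomorphism $\Gamma\to\oC$. Nonisomorphic simple Lie algebras give distinct $\chi_\s$ ([10], Proposition 4). So the $\varphi_\s$ are linearly independent on $\Gamma$. Suppose that a linear combination of the $\varphi_\s$, for $\s\in\cS_n$, vanishes in degree $v$. It is invariant under multiplication by $\theta$, so it vanishes in all smaller degrees. By Proposition \ref{gen} it also vanishes in all larger degrees. Hence its coefficients are $0$, and Theorem \ref{main} is proved.

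\section{Proof of Theorem \ref{finite}}\label{fin}

Necessity holds by \rf{sch}. Let $f$ satisfy the condition. We extend $f$ to all of $\GG$ so that the full $\Delta_{n+1}$-equation holds.

Let $H$ be the disjoint union of $n$ bubbles and the cut of a 3-graph $G$, each with one leg on either side of $\Delta_{n+1}$. The equation for $H$ is the Cayley--Hamilton identity
\begin{equation}\label{CH}
f(P(\theta)G)=0\qquad\text{if }\deg G\leq v-2n .
\end{equation}
Here $P$ is a polynomial of degree $n$, with leading coefficient $(-1)^nn!$, that depends only on $f(\theta),\ldots,f(\theta^n)$.

Let $\overline\Gamma:=\Gamma/I_{n+1}$. Then $f$ is a linear function on the part of $\overline\Gamma$ of degree at most $v$. For even $u>v$ we have $u-2n\geq150n^3$. So multiplication by $\theta^n$, from degree $u-2n$ to degree $u$ of $\overline\Gamma$, is surjective by Proposition \ref{gen} and injective by Proposition \ref{kernel}. With \rf{CH} it follows, by recursion on $u$, that $f$ has a unique extension $\widetilde f:\Gamma\to\oC$ vanishing on $I_{n+1}+P(\theta)\Gamma$.

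Consider any diagram $H$ with $2n+2$ legs. To prove $\widetilde f(\Delta_{n+1}H)=0$, we may assume by multiplicativity and \rf{facts}(iii) that each component of $H$ has at least two legs. So there are at most $n+1$ components. The value $\widetilde f(\Delta_{n+1}H)$ depends on a component with $k$ legs only modulo $I_{n+1}+P(\theta)\cA_k$. By Proposition \ref{gen} we may therefore assume that this component has degree less than $\gamma(n,k)+2n$. Then
\[
\deg H\leq(n+1)(2n^3+18n^{5/2}+2n)+9n^{3/2}(2n+2)\leq80n^4\leq v,
\]
and the equation holds by hypothesis.

So by \rf{sch}, $\widetilde f=\varphi_\g$ for a unique reductive metric Lie algebra $\g$. If $\varphi_{\g'}$ also extends $f$, then $\dim\g'=n$. Hence $\varphi_{\g'}$ vanishes on $I_{n+1}+P(\theta)\Gamma$, so it equals $\widetilde f$. This proves the uniqueness.

\section{The number of vertices needed}\label{lower}

\begin{proposition}
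The following hold for all sufficiently large $n$.

{\rm(i)} Some weight system on $\GG_{2n-2}$ satisfies the connected $\Delta_{n+1}$-equation but is not of the form \rf{comb}.

{\rm(ii)} An $n$-dimensional reductive metric Lie algebra $\g$ is determined by the values of $\varphi_\g$ on the $3$-graphs with at most $2\lfloor n/3\rfloor$ vertices. No smaller bound has this property.
\end{proposition}

\pf
In each classical series, $\chi_\s(G)$ is a rational function of the rank, for each fixed $G$ (see [1], [2]). The $\chi_\s$ are distinct. Hence, by Hilbert's basis theorem applied to each pair of series or exceptional algebras, finitely many 3-graphs separate all $\chi_\s$. After multiplication by powers of $\theta$ they have a common degree $2d_0$. For a generic linear combination $w$ of them, the countably many numbers $\chi_\s(w)$ are distinct. Note also that $|\cS_n|=O(\sqrt n)$.

(i) As $\chi_\s(w)$ takes infinitely many values, the elements $\theta^iw^j$ of degree $2n-2$ are linearly independent. So the weight systems on $\GG_{2n-2}$ form a space of dimension larger than $(n-1)/d_0>|\cS_n|$. All of them satisfy the connected $\Delta_{n+1}$-equation, which is void in degrees below $2n$.

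(ii) On $\GG_{2d}$, with $d\geq1$, we have $\varphi_\g=\sum_{\s\in\cS_n}p_d(\s)\varphi_\s$. Here $p_d(\s)$ is the $d$th power sum of a multiset of at most $n/\dim\s$ nonzero numbers, and these multisets determine $\g$. By interpolation in $w$, the $\varphi_\s$ with $\s\in\cS_n$ are linearly independent on $\GG_{2d}$ if $d\geq d_0|\cS_n|$. So the given values determine each $p_d(\s)$ for at least $n/4$ consecutive values of $d$.

If $\s\neq\mathfrak{sl}(2)$, then $\dim\s\geq8$, so two candidate multisets together have at most $n/4$ elements. By Vandermonde's determinant they are equal. After subtracting these contributions we know $p_d(\mathfrak{sl}(2))$ for $d=1,\ldots,r$, where $r:=\lfloor n/3\rfloor$. By Newton's identities this determines the last multiset.

Finally, take $r$ copies of $\mathfrak{sl}(2)$, with the Killing forms scaled by the $r$ different $r$th roots of unity, and add a center of dimension $n-3r$. On 3-graphs with fewer than $2r$ vertices, this Lie algebra has the same weight system as the abelian one.
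\bx

\section*{References}
{\small
\begin{itemize}
\item[{[1]}] D. Bar-Natan, On the Vassiliev knot invariants, {\em Topology} 34 (1995) 423--472.
\item[{[2]}] S. Chmutov, S. Duzhin, J. Mostovoy, {\em Introduction to Vassiliev Knot Invariants}, Cambridge University Press, Cambridge, 2012.
\item[{[3]}] S.V. Duzhin, A.I. Kaishev, S.V. Chmutov, The algebra of 3-graphs, {\em Proceedings of the Steklov Institute of Mathematics} 221 (1998) 157--186.
\item[{[4]}] R. Goodman, N.R. Wallach, {\em Symmetry, Representations, and Invariants}, Springer, Dordrecht, 2009.
\item[{[5]}] A. Kanel Belov, L. Rowen, The Braun-Kemer-Razmyslov theorem for affine PI-algebras, 2014, arXiv:1405.0730.
\item[{[6]}] G. Kempf, L. Ness, The length of vectors in representation spaces, in: {\em Algebraic Geometry}, Lecture Notes in Mathematics 732, Springer, Berlin, 1979, pp. 233--243.
\item[{[7]}] D. Khudoteplov, E. Lanina, A. Sleptsov, Construction of Lie algebra weight system kernel via Vogel algebra, 2024, arXiv:2411.14417.
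\item[{[8]}] J. Lauret, On the moment map for the variety of Lie algebras, {\em Journal of Functional Analysis} 202 (2003) 392--423.
\item[{[9]}] G. Regts, A. Schrijver, B. Sevenster, On partition functions for 3-graphs, {\em Journal of Combinatorial Theory, Series B} 121 (2016) 421--431.
\item[{[10]}] A. Schrijver, On Lie algebra weight systems for 3-graphs, {\em Journal of Pure and Applied Algebra} 219 (2015) 4597--4606, arXiv:1412.6923.
\item[{[11]}] P. Vogel, Algebraic structures on modules of diagrams, {\em Journal of Pure and Applied Algebra} 215 (2011) 1292--1339.
\item[{[12]}] W. Whistler, Mixed partition functions are exactly the graph parameters of exponentially bounded edge-connection rank, 2026, arXiv:2607.27198.
\end{itemize}}

\end{document}
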